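\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Af}{{\bf A}_f}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}

\title{Realising symmetric squares of modular forms on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an abelian motive of K3 type
to come from a K3 surface over its own ground field.
We deduce that the adjoint of a non-CM newform of weight $2$, if it has rational traces,
is realised with all its quadratic twists on K3 surfaces over $\QQ$,
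provided that its Atkin--Lehner level has at most eight prime factors.
Conjecturally this includes all non-CM elliptic $\QQ$-curves.
Over general ground fields the number eight is optimal,
and a question of Baldi has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{S}, Sch\"utt proves the modularity of Maschke's octic
by passing to a K3 quotient of Picard number $19$.
Its transcendental Galois representation turns out to be a twisted symmetric square
of the newform of an elliptic $\QQ$-curve.
This suggests the opposite problem: which newforms arise from K3 surfaces over $\QQ$ in this way?
It is the analogue in rank $3$ of the realisation problem of Mazur and van Straten.
For Picard number $20$, Elkies and Sch\"utt \cite{ES} realised all known newforms of weight $3$
with rational coefficients, by finding equations for each of $65$ imaginary quadratic fields.
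In rank $3$ there are infinitely many forms up to twist, so a uniform construction is needed.
We give such a construction and determine its limits.

Let $f$ be a newform of weight $2$ without CM, with eigenvalues $a_q$ and character $\eps$.
We say that $f$ has \emph{rational adjoint} if $b_q=a_q^2/\eps(q)\in\QQ$ for all good primes $q$.
This is clearly necessary for a realisation.
The abelian variety $A_f$ is then $\bar\QQ$-isogenous to a power of an elliptic curve $B$,
or of an abelian surface $B$ with quaternionic multiplication \cite{R1}.
The \emph{Atkin--Lehner level} $N(f)$ is the product of all primes $p$ which ramify in $\End(B)\otimes\QQ$
or divide some non-zero $b_q$, $q\neq p$, to an odd power.
For the form of level $1200$ in \cite{S} it equals $6$.

\subsection{Theorem}
\label{thmQ}
{\sl Let $f$ have rational adjoint, and assume that $N(f)$ has at most eight prime factors.
For every Dirichlet character $\chi$ with $\chi^2=1$
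there is a K3 surface $X$ over $\QQ$, of geometric Picard number $19$ and discriminant $2N(f)$, such that
\[
T_{X,\ell}\otimes\bar\QQ_\ell\;\cong\;\Sym^2V_{f,\ell}\otimes\eps^{-1}\chi
\qquad\text{for all }\ell.
\]
Moreover $X$ has a non-symplectic involution over $\QQ$.}

\medskip

The hypothesis holds whenever $N(f)<223092870$.
For $\QQ$-curves it always holds if one grants a conjecture of Assaf, Hashimoto and Shnidman (see \ref{ss:Qcurves}).
Conversely, every K3 surface over $\QQ$ of geometric Picard number $19$ belongs to some pair $(f,\chi)$
where $f$ has rational adjoint (see \ref{ss:converse}).
The theorem also realises all even symmetric powers of $f$ on Calabi--Yau varieties over $\QQ$ (see \ref{ss:CY}).

Over a finite extension of $\QQ$, a K3 surface with the required representation is easy to find.
The difficulty is the ground field.
The same difficulty appears in the work of Baldi \cite{Ba} and Klevdal \cite{Kl},
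who obtain K3 surfaces from Galois representations, assuming several standard conjectures,
but only after a finite extension.
Baldi asks whether the extension can be avoided \cite[Question 1.6]{Ba}.
Theorem \ref{thmQ} rests on the following criterion, valid in every rank.
The terminology is explained in \ref{s:not}.

\subsection{Theorem}
\label{thmC}
{\sl Let $M$ be a motive of K3 type and rank $t\leq 21$ over a finitely generated field $k\subset\CC$,
with Betti realisation $V$.
Then $M$ is isometric to the transcendental motive of a K3 surface over $k$
if and only if there is a rational quadratic space $W$ of signature $(1,21-t)$,
with a continuous isometric action of $G_k$ through a finite quotient, such that
\begin{enumerate}
\item $G_k$ fixes a vector of positive square in $W$;
\item $V\oplus W$ contains an even unimodular lattice $\Lambda$ with $\Lambda\otimes\hat\ZZ$ stable under $G_k$.
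\end{enumerate}}

\subsection{Theorem}
\label{thmN}
{\sl
\begin{enumerate}
\item[(a)]
There is a K3 surface $Y$ over $\QQ$ such that no non-trivial quadratic twist of its transcendental motive
is realised by a K3 surface over $\QQ$.
\item[(b)]
For every $n$ there is a motive of K3 type and rank $3$ over a number field $k$
which is realised over some finite extension of $k$, but over none of degree at most $n$.
\item[(c)]
For squarefree $N$, let $M_N$ be the adjoint motive at the generic point of
the Atkin--Lehner quotient $X_0^*(N)$.
If $N$ has at most eight prime factors, then $M_N$ is realised over $\QQ(X_0^*(N))$.
This fails for some $N$ with nine prime factors.
\end{enumerate}}

\medskip

Parts (a) and (b) answer Baldi's question negatively.
We have not been able to remove the hypothesis on $N(f)$ over $\QQ$.
By \ref{ss:bound}, doing so would bound the degrees of the fields of definition of all non-CM $\QQ$-curves up to isogeny,
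and we know of no such bound.
We also prove nothing about the original problem of Mazur and van Straten in weight at least $4$.

Section \ref{s:C} derives Theorem \ref{thmC} from the Torelli theorem and Weil descent.
Valloni uses these tools in the same way for K3 surfaces with CM \cite{Va}.
Here we also have to choose a Galois action on the N\'eron--Severi group.
This action is constructed in Section \ref{s:Q}, which proves Theorem \ref{thmQ}.
The cases known before are essentially those where the action can be taken trivial,
that is, lattice polarised surfaces as in \cite{E2},
and individual families such as the one over $X_0^*(6)$ in \cite[\S 4]{S}.
Section \ref{s:N} deals with the obstructions.
Our use of residues and spinor norms is modelled on Bayer-Fluckiger and Taelman \cite{BT}.
That the Galois action on the N\'eron--Severi group restricts fields of definition
was observed for Picard number $20$ by Elkies and Sch\"utt, see \cite[\S 5]{ES}.

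\subsection{Notation and Set-up}
\label{s:not}

We normalise $V_{f,\ell}$ to have determinant $\eps\otimes\bar\QQ_\ell(-1)$,
and $T_{X,\ell}$ denotes the transcendental part of $H^2(X_{\bar\QQ},\QQ_\ell)$.
The field $k\subset\CC$ is finitely generated,
$\bar k$ is its algebraic closure in $\CC$, and $G_k=\mathrm{Gal}(\bar k/k)$.

Motives are defined by absolute Hodge cycles \cite{DMOS}.
A motive is \emph{abelian} if over $\CC$ it lies in the Tannakian category generated by abelian varieties.
We use the following facts from \cite[I.2.9, II.6.25, II.6.26]{DMOS}.
Motives of K3 surfaces are abelian.
Every morphism between the Hodge structures of two abelian motives over $k$
is a morphism of motives over a finite extension of $k$.
It is defined over $k$ if its \'etale realisation commutes with $G_k$.

A \emph{motive of K3 type} is an abelian motive $M$ with a symmetric pairing $M\otimes M\to\QQ$
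whose Betti realisation $V$ has the following properties.
It is an irreducible Hodge structure of types $(1,-1),(0,0),(-1,1)$ with multiplicities $1,t-2,1$.
The pairing is negative definite on the real classes of type $(0,0)$
and positive definite on their orthogonal complement.
We write $\rho:G_k\to O(V\otimes\Af)$ for the Galois action.
An example is the transcendental part $t(X)\subset h^2(X)(1)$ of a K3 surface $X$ over $k$.
We call $M$ \emph{realised} by $X$ if $M\cong t(X)$ over $k$, with no condition on the pairings.

By $T(X)$ and $\NS(X)$ we mean the geometric transcendental and N\'eron--Severi lattices.
Their discriminant groups $T(X)^\vee/T(X)$ and $\NS(X)^\vee/\NS(X)$
are isomorphic Galois modules with opposite forms.
For this and for the standard theory of complex K3 surfaces we refer to \cite{H}.

Let $p$ be odd. If a quadratic space over $\QQ_p$ is written as $\langle u_1,\dots,u_a,pv_1,\dots,pv_b\rangle$
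with units $u_i,v_j$, then its \emph{residue} $\partial_p$
is the Witt class of $\langle v_1,\dots,v_b\rangle$ over $\FF_p$.
It vanishes exactly if the space contains a unimodular lattice.
A rational quadratic space whose odd residues all vanish,
and whose determinant has even $2$-adic valuation,
is determined by its rank and signature \cite[IV.2]{MH}.

\section{Proof of Theorem \ref{thmC}}
\label{s:C}

If $M$ is isometric to $t(X)$, we take $W=\NS(X)\otimes\QQ$ and $\Lambda=H^2(X_\CC,\ZZ(1))$.
An ample divisor over $k$ gives (1).
For the converse, suppose that $W$ and $\Lambda$ are given, and let $\gamma$ denote the action on $W$.

\subsection{The surface over $\bar k$}

The lattice $\Lambda$ has signature $(3,19)$, so it is the K3 lattice.
Give $W$ the trivial Hodge structure.
By the surjectivity of the period map there is a complex K3 surface $Y$
with a Hodge isometry $H^2(Y,\ZZ(1))\cong\Lambda$, which we treat as an identification.
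Then $\NS(Y)=\Lambda\cap W$, and $Y$ is projective by (1).
The induced isometry
\[
\alpha:\;t(Y)\longrightarrow M_\CC
\]
is an isomorphism of motives, as both sides are abelian.

Conjugating $\alpha$ shows that $T(Y^\sigma)\otimes\QQ$ is Hodge isometric to $V$ for all $\sigma\in\Aut(\CC/\bar k)$.
Only countably many polarised K3 surfaces have this property:
there are countably many choices for the rational N\'eron--Severi space, the lattice and the polarisation,
and the Torelli theorem applies.
So for any polarisation, the point of $Y$ on the coarse moduli space has a countable orbit under $\Aut(\CC/\bar k)$.
Such a point is $\bar k$-rational.
Hence we may regard $Y$ and $\alpha$ as defined over $\bar k$.

\subsection{The ample cone}
\label{ss:ample}

By (1), $\gamma$ takes values in the group $O^+$ of isometries of $\NS(Y)$ preserving the positive cone.
This group is the semidirect product of the Weyl group, which is normal, and the stabiliser of the ample cone.
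Let $\gamma'$ be the composition of $\gamma$ with the projection to the stabiliser.
It is again a homomorphism with open kernel.
Reflections in $(-2)$-classes of $\NS(Y)$ preserve $\Lambda$ and are trivial on $V$.
Therefore
\[
\theta=\rho\oplus\gamma'
\]
still preserves $\Lambda\otimes\hat\ZZ$.

\subsection{The descent datum}

For $\sigma\in G_k$ the canonical $\sigma$-semilinear isomorphism $c_\sigma:Y\to Y^\sigma$
induces an isometry $\sigma_*$ on \'etale cohomology. Put
\[
\phi_\sigma=\theta(\sigma)\circ\sigma_*^{-1}:\;\;H^2(Y^\sigma,\hat\ZZ(1))\longrightarrow H^2(Y,\hat\ZZ(1)).
\]
This isometry maps $\NS(Y^\sigma)$ onto $\NS(Y)$ and preserves ample classes.
On the transcendental part it equals $\rho(\sigma)\circ\alpha\circ\sigma_*^{-1}$.
That is the \'etale realisation of the conjugate $\alpha^\sigma:t(Y^\sigma)\to M_{\bar k}$,
so it comes from a rational Hodge isometry.
Thus $\phi_\sigma$ respects both rational Betti cohomology and the $\hat\ZZ$-lattices.
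It is therefore an integral Hodge isometry which preserves ample classes.

By the Torelli theorem, $\phi_\sigma$ is induced by a unique isomorphism $f_\sigma:Y^\sigma\to Y$.
It is defined over $\bar k$, since K3 surfaces have no global vector fields.
The $\sigma$-semilinear automorphism $s_\sigma=f_\sigma\circ c_\sigma$ of $Y$ acts on $H^2(Y,\hat\ZZ(1))$ by $\theta(\sigma)$.
As $\Aut(Y)$ acts faithfully on $H^2$, we obtain $s_\sigma s_\tau=s_{\sigma\tau}$.

\subsection{Conclusion of the proof of Theorem \ref{thmC}}

Choose a model of $Y$ over a finite extension $L$ of $k$.
After enlarging $L$, we may assume that $\alpha$ is defined over $L$,
and that both $\gamma'$ and the Galois action on $\NS(Y)$ are trivial on $G_L$.
Then $G_L$ acts on the cohomology of this model by $\theta$.
By faithfulness, the $s_\sigma$ with $\sigma\in G_L$ are the automorphisms defined by the model.
So the descent datum is continuous, and it is effective because $Y$ is projective.
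We obtain a K3 surface $X$ over $k$ with Galois action $\theta$.
In particular $\alpha$ commutes with $G_k$ and gives an isometry $t(X)\cong M$. \qed

\subsection{Remark}
\label{ss:inv}

Let $G=G_k\times\{\pm1\}$ act on $V\otimes\Af$, the second factor by scalars.
Suppose that the action on $W$ extends to $G$, and that (1) and (2) hold for $G$.
Then \ref{ss:ample} applies to $G$, and $\theta(-1)$ is a Hodge isometry preserving the ample cone.
It comes from an involution of $Y$ which commutes with all $s_\sigma$.
Thus $X$ has an involution over $k$ acting as $-1$ on $T(X)$.

\section{Proof of Theorem \ref{thmQ}}
\label{s:Q}

We first construct $W$ and $\Lambda$ when $V$ contains a stable lattice with a small discriminant group.
Then we exhibit such a lattice for the adjoint of a newform.

Let $M$ be of K3 type and rank $t$.
Let $T\subset V$ be an even lattice such that $T\otimes\hat\ZZ$ is Galois stable, and write $T_p=T\otimes\ZZ_p$.
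Assume that $T^\vee/T$ is cyclic, of order divisible neither by $8$ nor by the square of an odd prime.
Let $S$ be the set of primes $p$ such that $T_p^\vee/T_p$ has more than two elements.
For $p\in S$ the only isometries of this group are $\pm1$, so $G_k$ acts on it by a character with values in $\{\pm1\}$.
Let $s$ be the number of distinct characters obtained in this way.

\subsection{Proposition}
\label{prop}
{\sl If $2s+t\leq20$, then $M$ is isometric to $t(X)$ for a K3 surface $X$ over $k$
with $T(X)\cong T$ and with a non-symplectic involution over $k$.}

\medskip

The proof takes up \ref{lem:bin}--\ref{ss:two}.
We work with the group $G$ of \ref{ss:inv}.
The $s$ characters extend to characters $\eta_1,\dots,\eta_s$ of $G$, which describe its action on the groups $T_p^\vee/T_p$.
Let $d_i$ be the product of the odd primes in $S$ which belong to $\eta_i$.
If $2\in S$, we number the characters so that $2$ belongs to $\eta_1$.

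\subsection{Lemma}
\label{lem:bin}
{\sl For each $i$ there is an odd prime $q_i\notin S$ such that the plane $B_i=\langle-q_i,-2d_iq_i\rangle$ satisfies
$\partial_pB_i=-\partial_pV$ for $p\mid d_i$, and $\partial_pB_i=0$ for all other odd $p$.}

\begin{proof}
For $p\mid d_i$ the residue of $V$ is represented by a form of rank one,
and $\partial_pB_i=\langle-2q_id_i/p\rangle$.
So the first condition prescribes the Legendre symbols $(q_i/p)$ for $p\mid d_i$.
The second condition only concerns $p=q_i$ and says that $(-2d_i/q_i)=1$.
For $q_i\equiv1\bmod 4$ this symbol equals $(2/q_i)\prod_{p\mid d_i}(q_i/p)$.
We make it $1$ by taking $q_i\equiv 1$ or $5\bmod 8$, and apply Dirichlet's theorem.
\end{proof}

\subsection{The space $W$}

Put $I=\{1,\dots,s\}$ if $2\notin S$, and $I=\{2,\dots,s\}$ if $2\in S$. Define
\[
W=B_1\oplus\dots\oplus B_s\oplus\langle-1\rangle\oplus W_0,
\qquad
W_0=\langle e\rangle\oplus\langle-1\rangle^{20-t-2s}.
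\]
Here $e\in\{1,2\}$ is chosen so that $\det(V\oplus W)$ has even $2$-adic valuation.
We let $G$ act on $B_i$ by the scalar $\eta_i$,
on the line $\langle-1\rangle$ by $\eta_0=\prod_{i\in I}\eta_i$,
and trivially on $W_0$.
Then $W$ has signature $(1,21-t)$ and satisfies (1).
All odd residues of $V\oplus W$ vanish by Lemma \ref{lem:bin}.
By \ref{s:not}, $V\oplus W$ is isometric to the rational span of the K3 lattice.

We shall find a $G$-stable even unimodular lattice $\Lambda_p\supset T_p$ in $(V\oplus W)\otimes\QQ_p$ for each $p$.
For almost all $p$ it will be the sum of $T_p$ and the diagonal lattice in $W$,
so the $\Lambda_p$ come from a lattice $\Lambda$.

\subsection{Odd primes}

If $p\nmid d_j$, then $B_j\otimes\QQ_p$ contains a unimodular lattice.
It is stable because $G$ acts by scalars.
The same holds for $\langle-1\rangle$ and $W_0$.
For $p\notin S$ we add $T_p$ and are done.

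For $p\mid d_i$ it remains to treat the sum of $T_p$ and the diagonal lattice of $B_i$.
By Lemma \ref{lem:bin} its discriminant form is a hyperbolic plane over $\FF_p$.
On this plane $G$ acts by the scalar $\eta_i$.
Hence either isotropic line defines a stable unimodular overlattice.

\subsection{The prime $2$}
\label{ss:two}

It is enough to find an even $\ZZ_2$-lattice $L\supset T_2$ of rank $22$ with
\begin{equation}
\label{eq:triv}
(g-1)L^\vee\subset L\qquad\text{for all }g\in G.
\end{equation}
Indeed, every lattice between $L$ and $L^\vee$ is then stable.
This applies to a maximal even lattice $\Lambda_2\supset L$.
All maximal even lattices in a quadratic space over $\QQ_2$ are isometric \cite[91:2]{OM},
and our space contains an even unimodular one.
So $\Lambda_2$ is unimodular.

We construct $L$ as an orthogonal sum and check \eqref{eq:triv} on each summand.
Let $x_i,y_i$ be the orthogonal basis of $B_i$ with $x_i^2=-q_i$ and $y_i^2=-2d_iq_i$,
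and let $x_0$ be the basis vector of $\langle-1\rangle$.
In $W_0\otimes\QQ_2$ we take any even lattice.
Each $\ZZ_2y_i$ is even with discriminant group of order $2$, so it satisfies \eqref{eq:triv}.
Next we put $I_0=I\cup\{0\}$ and take
\[
L_0=\Big\{\sum_{i\in I_0}n_ix_i\;:\;n_i\in\ZZ_2,\ \sum_{i\in I_0} n_i\in2\ZZ_2\Big\}.
\]
Since all $x_i^2$ are odd, $L_0$ is even, and $L_0^\vee$ is generated by the $x_i$ and by $w=\frac12\sum_{i\in I_0}x_i$.
By the choice of $\eta_0$, an element $g\in G$ changes the sign of $x_i$ for $i$ in a subset $J\subset I_0$ of even size.
So $(g-1)x_i\in\{0,-2x_i\}$ and $(g-1)w=-\sum_{i\in J}x_i$ lie in $L_0$.

If $2\notin S$, the last summand is $T_2$, whose discriminant group has order at most $2$.
If $2\in S$, let $\tau\in T_2^\vee$ generate $T_2^\vee/T_2\cong\ZZ/4\ZZ$. Then $4\tau^2$ is a unit.
As last summand we take
\[
T'=T_2+\ZZ_2\,2x_1+\ZZ_2(2\tau+x_1).
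\]
This is even, because $(2\tau+x_1)^2$ is a sum of two units.
Modulo $T_2$, its dual consists of the vectors $v=m\tau+nx_1/2$ with $m,n\in\ZZ_2$ and $m\equiv n\bmod2$.
Modulo $T_2$ again, $(g-1)v$ is $0$ or $-(2m\tau+nx_1)$, according to the sign $\eta_1(g)$.
Both vectors lie in $T'$. This proves \eqref{eq:triv}.

Theorem \ref{thmC} and Remark \ref{ss:inv} now give the surface $X$ and its involution.
The discriminant quadratic form of $T$ has no non-zero isotropic element,
so $T$ has no proper even overlattice.
Hence $T(X)=\Lambda\cap V=T$, and Proposition \ref{prop} follows. \qed

\subsection{Adjoint motives}
\label{ss:ad}

Let $A$ be an abelian variety over $k$ which is $\bar k$-isogenous to a power of $B$.
Here $B$ is an elliptic curve without CM, or a simple abelian surface with quaternionic multiplication.
The commutant $D$ of $\End(A_{\bar k})$ in $\End(H_1(A_\CC,\QQ))$ is an indefinite quaternion algebra over $\QQ$.
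It ramifies at the same primes as $\End(B)\otimes\QQ$, and $D^\times$ is the Mumford--Tate group of $A$.

Since $G_k$ normalises $\End(A_{\bar k})$, the elements of trace zero in $D$
form the Betti realisation $V$ of a motive $\Ad(A)$ over $k$.
It is of K3 type and rank $3$ for every positive rational multiple of the pairing $\trd(xy)$,
and its only Hodge endomorphisms are scalars.
An element $\sigma\in G_k$ acts on $D_p=D\otimes\QQ_p$ by an algebra automorphism,
hence by conjugation with some $g\in D_p^\times$. We put
\[
\eps_p(\sigma)=(-1)^{v_p(\nrd g)}.
\]
Let $N=N(A)$ be the product of the primes $p$ at which $D$ ramifies or the character $\eps_p$ is non-trivial.
The next proof shows that there are only finitely many.
Its first step is Elkies' tree argument \cite{E1}.

\subsection{Lemma}
\label{lem:T}
{\sl For the pairing $\trd(xy)/N$, the space $V$ contains a Galois stable even lattice $T$ with $T^\vee/T\cong\ZZ/2N\ZZ$.
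For $p\mid N$, Galois acts on $T_p^\vee/T_p$ by $\eps_p$.}

\begin{proof}
The order $D\cap\End(H_1(A_\CC,\ZZ))$ is Galois stable at all primes, and isomorphic to $M_2(\ZZ_p)$ at almost all of them.
If $D_p$ is split, the compact group $G_k$ fixes a vertex or the midpoint of an edge of the Bruhat--Tits tree.
It fixes a vertex exactly if $\eps_p=1$.
If $D_p$ is a division algebra, its maximal order is unique.
So there is a Galois stable hereditary order $O\subset D$ of reduced discriminant $N$.
Let $P\subset O$ be the two-sided ideal with $P^2=NO$, and put $T=P\cap V$.

If $D_p$ is split, then in suitable coordinates $T_p$ consists of the matrices
\[
x=\begin{pmatrix}Na&b\\Nc&-Na\end{pmatrix},\quad a,b,c\in\ZZ_p,
\qquad\text{and}\qquad \trd(x^2)/N=2bc+2Na^2.
\]
If $D_p$ ramifies, write $O_p=R\oplus R\Pi$, where $R=\ZZ_p[\omega]$ is the unramified quadratic extension of $\ZZ_p$,
$\Pi^2=p$ and $\Pi\omega=\bar\omega\Pi$.
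With $\delta=\omega-\bar\omega$ we have an orthogonal sum $T_p=R\Pi\oplus\ZZ_p\,p\delta$.
In both cases $T_p$ is the sum of an even unimodular plane and a line $\langle2Nu\rangle$ with a unit $u$.
This proves the first claim.

Now let $p\mid N$. In the split case put
$\omega=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$\Pi=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ and again $\delta=\omega-\bar\omega$.
In both cases $\delta/2=\omega-\trd(\omega)/2$ generates $T_p^\vee/T_p$,
and the normaliser of $O_p$ is generated by $O_p^\times$ and $\Pi$.
Since $O_p/P_p$ is commutative, $g\omega g^{-1}-\omega$ lies in $T_p$ for $g\in O_p^\times$.
So units act trivially on $T_p^\vee/T_p$, while $\Pi\delta\Pi^{-1}=-\delta$.
\end{proof}

Proposition \ref{prop} with $t=3$ gives at once:

\subsection{Corollary}
\label{cor}
{\sl Suppose that there are at most eight distinct characters among the $\eps_p$ with $p\mid N(A)$.
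Then for every $\chi:G_k\to\{\pm1\}$ the motive $\Ad(A)\otimes\chi$ is realised over $k$
by a K3 surface of discriminant $2N(A)$ with a non-symplectic involution over $k$.}

\subsection{Conclusion of the proof of Theorem \ref{thmQ}}

Take $A=A_f$. Over $\bar\QQ_\ell$, the realisation of $\Ad(A)$ is
\[
\Sym^2V_{f,\ell}\otimes(\det V_{f,\ell})^{-1}=\big(\Sym^2V_{f,\ell}\otimes\eps^{-1}\big)(1).
\]
If $g\in D_p^\times$ represents a Frobenius element at a good prime $q\neq p$,
then comparing traces gives $\trd(g)^2/\nrd(g)=b_q/q$.
Hence $\eps_p(\mathrm{Frob}_q)=(-1)^{v_p(b_q)}$ whenever $b_q\neq0$.
As $f$ has no CM, these primes $q$ have density one.
So $N(A)=N(f)$, and Corollary \ref{cor} applies. \qed

\subsection{The converse}
\label{ss:converse}

For completeness we recall why no other representations occur.
Let $X$ be a K3 surface over $\QQ$ of geometric Picard number $19$.
Its Kuga--Satake variety is isogenous to a power of some $B$ as in \ref{ss:ad}, and $t(X)_\CC\cong\Ad(B)$.
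The Hodge structure of $\Ad(B)$ determines $B$ up to isogeny, so $B$ is isogenous to all its conjugates.
By Ribet \cite{R2} and Pyle \cite{Py}, $B$ is a geometric factor of a simple abelian variety of GL$_2$-type over $\QQ$.
By \cite{R2} and \cite{KW}, that variety is isogenous to some $A_f$.
Galois acts on the line of geometric morphisms $\Ad(A_f)\to t(X)$ by a character $\chi$ of order at most $2$,
and $t(X)\cong\Ad(A_f)\otimes\chi$.

\subsection{Elliptic $\QQ$-curves}
\label{ss:Qcurves}

If $B$ is an elliptic curve, it gives a rational point of $X_0^*(N(f))$ which is neither a cusp nor CM \cite{E1}.
According to \cite[Conjecture 2.1]{AHS}, there are no such points when the genus is at least $5$.
If $X_0^*(N)$ has genus at most $4$, its gonality over $\CC$ is at most $3$.
The gonality of $X_0(N)$ is at least $\frac7{800}\prod_{p\mid N}(p+1)$ by \cite{Ab}.
Hence $\prod_{p\mid N}\frac{p+1}2<343$, and $N$ has at most five prime factors.
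So the conjecture implies that Theorem \ref{thmQ} applies to every $\QQ$-curve without CM.

\subsection{Calabi--Yau varieties}
\label{ss:CY}

Let $X_1,X_2$ be Calabi--Yau varieties over $\QQ$, that is, smooth and projective
with trivial canonical bundle and no holomorphic forms of intermediate degree.
Suppose that each has an involution which reverses the volume form and whose fixed locus is a smooth divisor, possibly empty.
Blow up the product of the fixed loci in $X_1\times X_2$ and divide by the diagonal involution.
The result is again a Calabi--Yau variety over $\QQ$ with such an involution \cite[Prop.~2.1]{CH}.
Its anti-invariant middle cohomology contains the tensor product of those of $X_1$ and $X_2$.

Apply this to $m$ copies of the surface in Theorem \ref{thmQ} with $\chi=1$.
We obtain, for every $m\geq1$, a Calabi--Yau variety of dimension $2m$ over $\QQ$
whose middle cohomology contains $\Sym^{2m}V_{f,\ell}\otimes\eps^{-m}$, without any Tate twist.

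\section{Proof of Theorem \ref{thmN}}
\label{s:N}

For a K3 surface $X$ over $k$, let $\Gamma$ denote the finite image of $G_k$ in $O(\NS(X))$.
The Galois action on $T(X)^\vee/T(X)$ factors through $\Gamma$.
To exploit this we have to allow for all stable lattices in a given motive, and for all multiples of its pairing.

\subsection{Lemma}
\label{lem:res}
{\sl Let $L$ be a Galois stable lattice in a quadratic space over $\QQ_p$ with $pL^\vee\subset L\subset L^\vee$.
Let $L'$ be a stable lattice which is integral for $c$ times the pairing, $c\in\QQ_p^\times$,
and let $\Delta$ be its discriminant group for that pairing.
Put $R=L^\vee/L$ if $v_p(c)$ is even, and $R=L/pL^\vee$ otherwise.
Then the semisimplification of $\Delta$ has the same determinant as $R$.
If $R$ is simple, it is a composition factor of $\Delta$.}

\begin{proof}
Multiplying $L'$ by a power of $p$ reduces us to $v_p(c)\in\{0,1\}$.
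Accordingly $L$ or $L^\vee$ is integral for the new pairing, with discriminant group $R$.
For stable integral lattices $L_1\subset L_2$, the group $L_1^\vee/L_1$ has a filtration with quotients
$L_2/L_1$, $L_2^\vee/L_2$ and the dual of $L_2/L_1$.
Compare our two integral lattices with their intersection.
This gives $[\Delta]=[R]+x+x^*$ for some class $x$ in the Grothendieck group of $\FF_p[G_k]$-modules.
Both claims follow, the second because $R$ is self-dual and thus has odd multiplicity.
\end{proof}

\subsection{Proof of (a)}

Take a Lefschetz pencil over $\QQ$ of cubic sections of a smooth quadric threefold.
Its smooth members are K3 surfaces of degree $6$.
Their primitive lattice $T$ has rank $21$ and discriminant group $\ZZ/6\ZZ$.
It is generated by the vanishing cycles, which are conjugate up to sign under monodromy \cite[\S\S 2.3, 3.2]{Vo}.
Consider $T\otimes\QQ_3$ and the non-degenerate $20$-dimensional space $T_3/3T_3^\vee$.
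In either space, and after any extension of scalars, a subspace stable under the Picard--Lefschetz reflections
is orthogonal to all vanishing cycles or contains all of them.
So monodromy is absolutely irreducible on both.

By Hilbert's irreducibility theorem for $3$-adic Lie groups \cite[\S 10.6]{Se},
there is a smooth member $Y$ over $\QQ$ whose $3$-adic Galois image contains the monodromy group.
By irreducibility $Y$ has geometric Picard number one, so $T(Y)=T$ and Galois acts trivially on $T^\vee/T$.

Suppose that $X$ realises $t(Y)\otimes\chi$ with $\chi\neq1$ quadratic.
Then $\NS(X)$ has rank one, so $\Gamma=1$.
By absolute irreducibility the two pairings on $T\otimes\QQ_3$ are proportional.
By Lemma \ref{lem:res}, $T(X)^\vee/T(X)$ has as a composition factor either $\FF_3(\chi)$ or a simple module of dimension $20$.
This contradicts $\Gamma=1$. \qed

\subsection{Proposition}
\label{ss:bound}
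{\sl Let $A$ be as in \ref{ss:ad}. If a quadratic twist $\Ad(A)\otimes\chi$ is realised over $k$,
then the characters $\eps_p$ generate a group of order at most $2^{36}$.}

\begin{proof}
Let $X$ realise $\Ad(A)\otimes\chi$. Its pairing is a rational multiple of that in Lemma \ref{lem:T}.
Let $p\mid N(A)$ be odd.
For the twisted action, $T_p^\vee/T_p$ has determinant $\chi\eps_p$ and $T_p/pT_p$ has determinant $\chi$.
Hence $T_p/pT_p^\vee$ has determinant $\eps_p$.
By Lemma \ref{lem:res}, one of the characters $\eps_p$ and $\chi\eps_p$ factors through $\Gamma$.

The group $\Gamma$ fixes an ample class, so it embeds in $\mathrm{GL}_{18}(\QQ)$.
By Minkowski's bound its $2$-Sylow subgroups have order at most $2^{18+9+4+2+1}=2^{34}$.
So $\Gamma$ has at most $2^{34}$ characters with values in $\{\pm1\}$.
Together with $\chi$ and $\eps_2$ they generate a group containing all $\eps_p$.
\end{proof}

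For a $\QQ$-curve, the field cut out by the $\eps_p$ is a field of definition of an isogenous curve \cite{E1}.
This explains the comment after Theorem \ref{thmN}.

\subsection{Points of $X_0^*(N)$ and proof of (b)}
\label{ss:points}

Let $N$ be a product of $r$ distinct primes.
Let $x$ be a closed point or the generic point of $X_0(N)$, neither a cusp nor CM, with residue field $K$.
Let $k$ be the residue field of its image on $X_0^*(N)$, and assume that $[K:k]=2^r$.
Then $K/k$ is Galois, and its group consists of the Atkin--Lehner involutions $w_d$, $d\mid N$.
Choose an elliptic curve $E$ over $K$ with invariant $j(x)$ and put $A=\Res_{K/k}E$.

If $\sigma\in G_k$ induces $w_d$, there is an isogeny $\mu:E^\sigma\to E$ of degree $d$ over $\bar k$.
So $A$ is as in \ref{ss:ad}, with $D=\End(H_1(E_\CC,\QQ))$.
The element $\sigma$ acts on $D_p$ by conjugation with $\mu\circ\sigma_*$, whose determinant has valuation $v_p(d)$.
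Thus $N(A)=N$, and the $r$ characters $\eps_p$ with $p\mid N$ are independent.

Choose a non-constant function $X_0^*(N)\to\PP^1$ over $\QQ$.
Hilbert's irreducibility theorem for the composite map $X_0(N)\to\PP^1$
gives infinitely many closed points $x$ of one fixed degree with $[K:k]=2^r$.
Only finitely many of them are cusps or CM.
For any other, $\Ad(A)$ is realised over a finite extension of $k$ by the Kummer surface of $E\times E$.
If it is realised over $L$, then $2^r/[L:k]\leq2^{36}$ by Proposition \ref{ss:bound}.
Taking $r$ large proves (b). \qed

\subsection{Nine primes}

The motive $M_N$ in (c) is $\Ad(A)$ for the generic point $x$.
The first assertion of (c) follows from Corollary \ref{cor}.

For the second, let $m$ bound the orders of the finite subgroups of $\mathrm{GL}_{19}(\QQ)$.
All prime factors of these orders are at most $19$.
By Dirichlet's theorem and quadratic reciprocity we can choose, one after another,
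distinct primes $p_1,\dots,p_9>2m+1$ such that
\begin{itemize}
\item $p_1\equiv p_2\equiv7\bmod8$, and $p_i\equiv1\bmod8$ for $i\geq3$;
\item every prime up to $19$ is a square modulo every $p_i$;
\item for $i\neq j$, we have $(p_j/p_i)=-1$ exactly if $(i,j)=(1,2)$
or $\{i,j\}$ is one of $\{2,3\},\{4,5\},\{6,7\},\{8,9\}$.
\end{itemize}
For $N=p_1\cdots p_9$ this gives
\begin{equation}
\label{eq:sign}
\Big(\frac{N/p_i}{p_i}\Big)=-1\qquad(i=1,\dots,9).
\end{equation}
Assume that a K3 surface $X$ over $k=\QQ(X_0^*(N))$ realises $M_N$.
We identify $T(X)\otimes\QQ$ with $V$ in such a way that its pairing is $c$ times that of Lemma \ref{lem:T},
for a squarefree integer $c>0$.

\subsection{The discriminant group}
\label{ss:disc}

By geometric monodromy, the Galois image in $\mathrm{PGL}_2(\Af)$ contains the image of $\Gamma_0(N)$.
Let $\Delta=T(X)^\vee/T(X)$.

Let $q\nmid N$ be an odd prime.
Then $\mathrm{SL}_2(\FF_q)$ acts irreducibly on $T/qT$, so all stable lattices in $V\otimes\QQ_q$ are multiples of $T_q$.
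If $q\mid c$, then the $q$-part $\Delta_q$ is non-zero.
If $\Delta_q\neq0$, then $T/qT$ is one of its composition factors, and $q$ divides $\#\Gamma$.

Now let $p\mid N$. The lattice $T_p^\vee$ has the basis
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e'=\begin{pmatrix}0&0\\p&0\end{pmatrix},
\]
and $T_p$ has the basis $e,ph,e'$.
The diagonal torus of $\mathrm{SL}_2(\ZZ_p)$ acts on $e,h,e'$ by characters which are distinct modulo $p$.
So every stable lattice has a basis $p^ie,p^jh,p^le'$.
It is then stable under all of $O_p^\times$, and under $\Pi$ because $\eps_p\neq1$.
Since $\Pi$ interchanges $e$ and $e'$, we have $i=l$.
Conjugation by $1+e$ gives $i\leq j\leq i+1$.
Thus the stable lattices form the chain
\[
\dots\supset T_p^\vee\supset T_p\supset pT_p^\vee\supset pT_p\supset\dots
\]
On the plane $T_p/pT_p^\vee$ some Galois element acts with order $(p-1)/2>m$.
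So this plane is not a subquotient of $\Delta$.
The lattice $T(X)\otimes\ZZ_p$ and its dual both belong to the chain,
and duality interchanges the multiples of $T_p$ with those of $T_p^\vee$.
It follows that $p\nmid c$ and $T(X)\otimes\ZZ_p=T_p$.
In particular $\Delta_p$ has order $p$ and character $\eps_p$, and all prime factors of $c$ are at most $19$.

\subsection{The N\'eron--Severi group}

Let $W_i\subset\NS(X)\otimes\QQ$ be the eigenspace of $\eps_{p_i}$.
It is negative definite, being orthogonal to an invariant ample class.
If $q\nmid\#\Gamma$ is odd, the $\eps_{p_i}$-eigenlattice is an orthogonal summand of $\NS(X)\otimes\ZZ_q$.
Its discriminant form is opposite to that on the $\eps_{p_i}$-eigenspace of $\Delta_q$.
By \ref{ss:disc}, this eigenlattice is unimodular unless $q=p_i$.
For $q=p_i$ its discriminant group has order $p_i$, and
\begin{equation}
\label{eq:res}
\partial_{p_i}W_i=\langle-2cN/p_i\rangle\neq\langle-1\rangle
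\end{equation}
by \eqref{eq:sign}, because $2c$ is a square modulo $p_i$.

In particular $W_i\neq0$.
If $W_i$ were a line, it would be $\langle-np_i\rangle$ with $n$ a product of primes up to $19$.
Such an $n$ is a square modulo $p_i$, contrary to \eqref{eq:res}.
So $\dim W_i\geq2$ for all $i$.
As $\NS(X)$ has rank $19$, all $W_i$ are planes, and their orthogonal complement is the line of an invariant ample class.
Therefore $\Gamma\cong(\ZZ/2\ZZ)^9$, and the previous paragraph applies to all odd $q$.

Thus $\det W_1$ is $p_1$ or $2p_1$ modulo squares.
Suppose that it is $p_1$.
Then $W_1=\langle-a,-ap_1\rangle$ with $a>0$ squarefree and prime to $p_1$.
For an odd prime $q\mid a$, the vanishing of $\partial_qW_1$ says that $(-p_1/q)=1$.
As $p_1\equiv3\bmod 4$, this means $(q/p_1)=1$.
Also $(2/p_1)=1$.
So $a$ is a square modulo $p_1$, which contradicts \eqref{eq:res} again. We conclude that
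\[
\det W_1=2p_1.
\]

\subsection{Conclusion of the proof of Theorem \ref{thmN}}

Choose $\sigma\in G_k$ inducing $w_{p_1}$.
It acts on $\NS(X)\otimes\QQ$ as $-1$ on $W_1$ and trivially on the complement.
This is a rotation of spinor norm $\det W_1=2p_1$.
On $V\otimes\QQ_2$ it acts by conjugation with some $g\in D_2^\times$.
This is a rotation of spinor norm $\nrd g$, which has even valuation since $\eps_2=1$.
So the spinor norm of $\sigma$ on $H^2(X_{\bar k},\QQ_2(1))$ has odd valuation.

But $\sigma$ preserves the even unimodular lattice $H^2(X_{\bar k},\ZZ_2(1))$.
The spin covering of such a lattice is a $\mu_2$-covering over $\ZZ_2$,
so the spinor norm of every rotation of the lattice lies in $H^1(\ZZ_2,\mu_2)=\ZZ_2^\times/\ZZ_2^{\times2}$.
This contradiction proves (c). \qed

\begin{thebibliography}{DMOS}

\bibitem[Ab]{Ab} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves},
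Internat. Math. Res. Notices (1996), 1005--1011.

\bibitem[AHS]{AHS} E.~Assaf, S.~Hashimoto, A.~Shnidman, \emph{Exceptional points on Atkin--Lehner quotients},
arXiv:2609.00516.

\bibitem[Ba]{Ba} G.~Baldi, \emph{Local to global principle for the moduli space of K3 surfaces}, arXiv:1802.02042.

\bibitem[BT]{BT} E.~Bayer-Fluckiger, L.~Taelman,
\emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).

\bibitem[CH]{CH} S.~Cynk, K.~Hulek, \emph{Higher-dimensional modular Calabi--Yau manifolds},
Canad. Math. Bull. 50 (2007), 486--503.

\bibitem[DMOS]{DMOS} P.~Deligne, J.~Milne, A.~Ogus, K.~Shih, \emph{Hodge cycles, motives, and Shimura varieties},
Lecture Notes in Math. 900, Springer, 1982.

\bibitem[E1]{E1} N.~Elkies, \emph{On elliptic $K$-curves},
in: Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004.

\bibitem[E2]{E2} N.~Elkies, \emph{Shimura curve computations via K3 surfaces of N\'eron--Severi rank at least 19},
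in: Algorithmic number theory (ANTS-VIII), Springer, 2008.

\bibitem[ES]{ES} N.~Elkies, M.~Sch\"utt, \emph{Modular forms and K3 surfaces},
Adv. Math. 240 (2013), 106--131.

\bibitem[H]{H} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[KW]{KW} C.~Khare, J.-P.~Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009).

\bibitem[Kl]{Kl} C.~Klevdal, \emph{Recognizing Galois representations of K3 surfaces}, arXiv:1807.02579.

\bibitem[MH]{MH} J.~Milnor, D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[OM]{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Py]{Py} E.~Pyle, \emph{Abelian varieties over $\QQ$ with large endomorphism algebras
and their simple components over $\bar\QQ$},
in: Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004.

\bibitem[R1]{R1} K.~Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties},
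Math. Ann. 253 (1980), 43--62.

\bibitem[R2]{R2} K.~Ribet, \emph{Abelian varieties over $\QQ$ and modular forms},
in: Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004.

\bibitem[S]{S} M.~Sch\"utt, \emph{Modularity of Maschke's octic and Calabi-Yau threefold},
arXiv preprint, December 2011.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, Vieweg, 1989.

\bibitem[Va]{Va} D.~Valloni, \emph{Fields of definition of K3 surfaces with complex multiplication}, arXiv:1907.01336.

\bibitem[Vo]{Vo} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
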